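# A Converse of Sahlqvist's Theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sahlqvist's theorem, in its present-day form, states that every inductive axiom is canonical and has a first-order correspondent. In [11], inductive axioms are also turned into rules of inception display calculi, and it is conjectured that these calculi reach no further. These results depend only on the shape of an axiom, and never on whether two of its connectives coincide. We prove that, up to equivalence, no criterion of this kind can improve on the inductive class. A classical polyadic modal formula in which no modal operator occurs twice is locally canonical iff it is locally equivalent to an inductive formula. It has a local first-order correspondent iff it is locally frame-equivalent to an inductive formula. For generic axioms of LE-logics in arbitrary signatures, canonicity, first-order correspondence, expressibility by linear inception rules and equivalence to inductive axioms all coincide, and are decidable.

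## 1 Introduction

Sahlqvist theory [26] recognizes, by their syntactic shape, modal axioms which are canonical and define first-order classes of frames. Sahlqvist's class was enlarged to the *inductive* formulas in [17]. Unified correspondence theory has since carried the inductive class over to the logics of normal lattice expansions (LE-logics) in arbitrary signatures [10].

The theory owes its generality to one principle. Whether an axiom is inductive is read off its generation tree, and a node of this tree matters only through the order-theoretic properties of its connective. In particular, it is irrelevant whether two nodes carry the same connective: $\Diamond\Box p\to\Box\Diamond p$ is inductive for the same reason as $\Diamond_1\Box_2p\to\Box_3\Diamond_4p$.

The same classes of axioms govern the theory of display calculi.

(i) In [21, 8, 18], the axioms expressible by analytic structural rules are characterized. They are the *analytic* inductive axioms.

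(ii) In [11], De Domenico, Greco and Palmigiano introduce *inception rules*, whose premises may discharge other rules, and use them to capture all inductive axioms. They conjecture that their calculi capture exactly the inductive logics.

It is natural to ask whether the inductive class is a real boundary, or whether a better notion of shape would yield new logics. Larger sets of formulas have been treated, for instance in [27, 9]. No unrestricted converse of Sahlqvist's theorem can hold: canonicity and first-order definability are undecidable [6], and a canonical formula need not have a first-order correspondent [13].

Converses are known for special families. In [3], the modal reduction principles with first-order correspondents are classified. In [7], preservation under completions is shown to amount to acyclicity for the substructural axioms of level $\mathcal N_2$. In [20], the logics of certain $\forall\exists$ frame conditions are shown to have canonical axioms only if they have inductive ones. The correspondents of Sahlqvist formulas are characterized model-theoretically in [19]. Otherwise, non-canonicity has mostly been established one axiom at a time, as in [16].

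In this paper, we prove converses for axioms of arbitrary modal depth, arity and number of variables.

(a) A classical modal formula is *read-once* if no modal operator occurs in it twice. Variables and Boolean connectives may be repeated freely. For these formulas, each half of Sahlqvist's theorem has a converse (Theorem 3.10).

(b) Every LE-inequality has a *generic form*, in which each node keeps only the order-theoretic property by which it is classified. A generic inequality is canonical iff it is first-order definable, iff it is expressible by linear inception rules, iff it is equivalent to inductive inequalities (Theorem 4.5). This proves a version of the conjecture of [11] for generic axioms.

Consequently, the inductive class is the largest one that any such shape-based criterion can deliver, up to equivalence (Corollary 4.7).

Our approach treats the search for a refuting valuation as a constraint satisfaction problem. It adapts arc consistency and tree duality [12]. The closest analogue of our results is the fact that a constraint satisfaction problem either has finitely many tree obstructions or encodes reachability [23, 24]. Those results do not apply directly, since nested diamonds give constraints of unbounded arity which cannot be freely duplicated. Section 4 also uses autarkies [22] and Horn renaming [25, 1].

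*Structure of the paper.* Section 2 fixes terminology. Section 3 proves the converse for classical read-once axioms. Section 4 treats LE-logics and derives the maximality of the inductive class. Section 5 lists some remaining questions. Appendix A contains what we need about inception rules.

## 2 Preliminaries

We follow [10, 11] for LE-logics and [4] for classical modal logic.

### 2.1 Inductive LE-inequalities

An LE-signature consists of disjoint sets $\mathcal F$ and $\mathcal G$ of connectives, each coordinate of which is marked monotone or antitone. An *LE* is a bounded lattice with an operation for each connective. Each $f\in\mathcal F$ preserves finite joins in its monotone coordinates and turns finite meets into joins in its antitone ones. The operations $g\in\mathcal G$ behave dually. An LE is *complete* if its lattice is complete and these laws hold for arbitrary joins and meets.

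Sets of inequalities are *equivalent* if they hold in the same LEs. An inequality is *canonical* if its validity passes from every LE to its canonical extension.

An inequality $s\le t$ has signed generation trees $+s$ and $-t$, in which the sign changes exactly at antitone coordinates. The signed variables $+p$ and $-p$ are the *literals*. Inner nodes are classified as follows.

| Skeleton | PIA |
|---|---|
| $\Delta$-adjoints: $+\vee$, $-\wedge$ | SRA: $+\wedge$, $-\vee$, and unary $+g$, $-f$ |
| SLR: $+f$, $-g$ | SRR: $+g$, $-f$ of arity at least 2 |

**Definition 2.1.** An inequality is *inductive* if one can choose one literal of each variable, called *critical*, and a strict order on the variables, so that for every critical leaf:

1. no Skeleton node on its branch is in the scope of a PIA node;
2. if the branch of another literal leaf parts from its branch at an SRR node, then that leaf is not critical and has a smaller variable.

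**Theorem 2.2** ([10]). *Inductive LE-inequalities are canonical and have first-order correspondents.*

### 2.2 Classical modal logic

A Kripke frame assigns to each $n$-ary modal operator $m$ and each point $y$ a set $R_m(y)$ of $n$-tuples of points. The diamond $\Diamond_m(\alpha_1,\dots,\alpha_n)$ holds at $y$ if some $\bar z\in R_m(y)$ has $z_i\models\alpha_i$ for all $i$. The box $\Box_m(\alpha_1,\dots,\alpha_n)$ holds if every $\bar z\in R_m(y)$ has $z_i\models\alpha_i$ for some $i$. Both count as occurrences of $m$. The primitive Boolean connectives are $\neg,\wedge,\vee,\top,\bot$.

A general frame is *descriptive* if its admissible sets are the clopens of a Stone topology and all sets $R_m(y)$ are closed. A formula is *canonical* if its validity passes from descriptive frames to their underlying Kripke frames. It is *locally canonical* if the same holds for validity at each single point. Two formulas are *locally equivalent* (resp. *locally frame-equivalent*) if they are valid at the same points of all general frames (resp. Kripke frames).

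**Definition 2.3.** A classical formula is *inductive* if one can choose critical literals and a strict order on the variables so that, in the negation normal form of its negation, for every critical occurrence:

1. no diamond on its branch is in the scope of a box;
2. if the branch of another literal occurrence parts from its branch at a box, or at a disjunction in the scope of a box, then that occurrence is not critical and has a smaller variable.

By distributing connectives and substituting $\neg p$ for $p$ where needed, these formulas become conjunctions of the inductive formulas of [17].

**Theorem 2.4** ([17]). *Inductive formulas are locally canonical and have local first-order correspondents.*

A formula is *guarded* if every occurrence of a variable is in the scope of a modal operator.

**Lemma 2.5.** *Let $\varphi$ be guarded and read-once. If $\varphi$ is canonical, then it is locally canonical. If the Kripke frames validating $\varphi$ are closed under ultraproducts, then so are the pointed Kripke frames validating $\varphi$.*

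*Proof.* Given $\mathbb F$ and a point $r$, obtain $\mathbb F^r$ by replacing $R_m(y)$ with $R_m(r)$, for all points $y$ and all outermost operators $m$ of $\varphi$. These operators occur nowhere else in $\varphi$. Hence, under each valuation, $\varphi$ holds at any given point of $\mathbb F^r$ iff it holds at $r$ in $\mathbb F$. The construction preserves descriptiveness and commutes with ultraproducts. ∎

## 3 Read-once axioms

Throughout this section, $\varphi$ is read-once and $\theta$ is the negation normal form of $\neg\varphi$. We replace unsatisfiable diamond subformulas of $\theta$ by $\bot$, so that every argument of a diamond has a finite model. We identify each operator $m$ with the unique subformula of $\theta$ which it heads. Thus $m$ is either a diamond or a box, with fixed arguments $\alpha_{m,1},\dots,\alpha_{m,n}$.

### 3.1 Networks and relays

A *type* is an assignment of truth values to the variables and the modal subformulas of $\theta$. There are finitely many types. Each type $t$ evaluates every subformula $\alpha$ of $\theta$ truth-functionally, and we write $t\models\alpha$ if the value is true.

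**Definition 3.1.** A *network* is defined like a Kripke frame with a root $r$, except that tuples may be repeated and may contain a special entry $*$. The $i$-th entry of a tuple in $R_m(y)$ has *label* $\alpha_{m,i}$. To *cut* an entry is to replace it by $*$.

Let $s$ assign types to points. An entry is *true* if it is $*$, or is a point whose type satisfies the label of the entry. The assignment $s$ is a *solution* if $s(r)\models\theta$ and, whenever $s(y)\models m$:

- if $m$ is a diamond, some tuple in $R_m(y)$ has only true entries;
- if $m$ is a box, every tuple in $R_m(y)$ has a true entry.

These conditions are monotone: they remain satisfied if more entries are counted as true.

A pointed Kripke frame has a solution iff $\varphi$ is not valid at its root. Indeed, a valuation satisfying $\theta$ gives a solution by taking the actual types. Conversely, a solution $s$ defines a valuation under which $s(y)\models\alpha$ implies $y\models\alpha$, by induction on the subformula $\alpha$.

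**Definition 3.2.** A *hub* is a finite set $H\ni r$ together with finitely many diamond tuples for its points, all with entries in $H\cup\{*\}$. A *network over $H$* is a network containing $H$ in which the points of $H$ have exactly these diamond tuples.

The *cells* of such a network are its points outside $H$, each taken with all its tuples, and the individual box tuples of the points of $H$. A cell is *correct* under an assignment if the conditions of Definition 3.1 which concern it hold. The *sum* of networks over $H$ is obtained by taking the disjoint union of their cells.

A *colouring* is an assignment of types to $H$. It *fits* a network over $H$ if it extends to a solution. A colouring fits a sum iff it fits every summand.

**Definition 3.3.** Let $D,C,E$ be finite networks over a hub $H$. Suppose that $D$ and $C$ each have a distinguished entry $*$ in one of their cells, called the *plug*, and that both plugs have the same label $\alpha$. Suppose also that $C$ and $E$ each have a distinguished point outside $H$, called the *socket*.

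Let $J$ be a set with elements $\mathit{first}$ and $\mathit{last}$ and a map $\sigma:J\setminus\{\mathit{last}\}\to J$. The *chain* on $J$ is the sum of $D$, $E$ and copies $C_j$ of $C$ for $j\in J$, in which:

- the plug of $D$ is replaced by the socket of $C_{\mathit{first}}$;
- the plug of $C_j$ is replaced by the socket of $C_{\sigma(j)}$, or by that of $E$ if $j=\mathit{last}$.

The *finite chains* are those on $\{0,\dots,n\}$ with the usual successor. The triple $(D,C,E)$ is a *relay* if:

- **(R1)** no finite chain has a solution;
- **(R2)** some colouring fits $D$ and $E$, extends to a solution of $C$ in which the socket satisfies $\alpha$, and extends to a solution of $C$ which remains a solution when the plug is counted as false.

**Example 3.4.** Let $\theta=\Box_1\Diamond_2p\wedge\Box_3\Diamond_4\neg p$, the negation of the read-once McKinsey axiom, and let $H=\{r\}$. Let $C$ have socket $z$, a further point $z'$, a point $y\in R_3(r)$ with $R_4(y)=\{z,z'\}$, and a point $y'\in R_1(r)$ with $R_2(y')=\{z',\text{plug}\}$. If $p$ holds at $z$, then it fails at $z'$, so the plug must be true. Let $D$ have one point in $R_1(r)$, whose only $R_2$-successor is the plug. Let $E$ have one point in $R_3(r)$, whose only $R_4$-successor is the socket. Then $(D,C,E)$ is a relay.

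**Lemma 3.5.** *If $\theta$ has a relay, then $\varphi$ is not locally canonical, and the pointed Kripke frames validating $\varphi$ are not closed under ultraproducts.*

*Proof.* Suppose that $J_0\subseteq J$ contains $\mathit{first}$, omits $\mathit{last}$ and is closed under $\sigma$. Then the chain on $J$ has a solution: use the first solution of $C$ from (R2) on $J_0$, and the second elsewhere.

We turn the chain on $J$ into a Kripke frame $\mathbb F_J$. Delete all box tuples containing $*$. For each argument $\beta$ of a diamond, add a fixed finite frame with a point $z_\beta$ at which $\beta$ is satisfiable, and replace every remaining $*$ with label $\beta$ by $z_\beta$. Finally, forget repetitions of tuples. Then $\mathbb F_J$ has a solution iff the chain has one.

By (R1), $\varphi$ is valid at the root of each $\mathbb F_{\{0,\dots,n\}}$. A nonprincipal ultraproduct of these frames is $\mathbb F_J$, where $J$ is the ultraproduct of the index sets. It has a solution, as we may take $J_0=\mathbb N$.

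Next let $J=\mathbb Z\cup\{\infty\}$ be the one-point compactification of $\mathbb Z$, with $\mathit{first}=0$, $\mathit{last}=-1$, $\sigma(j)=j+1$ and $\sigma(\infty)=\infty$. Again $\mathbb F_J$ has a solution, with $J_0=\mathbb N$.

The points of $\mathbb F_J$ form finitely many copies of $J$ together with finitely many isolated points. The tuples contributed by $C_j$ depend continuously on $j$. Hence each $R_m(y)$ is closed and the operators preserve clopens, so $\mathbb F_J$ is descriptive.

Suppose that a clopen valuation satisfies $\theta$ at $r$. The actual types are then locally constant, so for some $n\geq 1$ they are the same on all $C_j$ with $|j|\ge n$. Keep only $C_0,\dots,C_n,C_{-n},\dots,C_{-1}$, and redirect the plug of $C_n$ to the socket of $C_{-n}$. This gives a solution of a finite chain, contrary to (R1). So $\varphi$ is valid at $r$ in the descriptive frame, but not in its Kripke frame. ∎

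### 3.2 Weak solutions

**Definition 3.6.** Let $S$ assign a nonempty set of types to each point of a pointed Kripke frame. An entry $z$ with label $\alpha$ is *possible* if some type in $S(z)$ satisfies $\alpha$. The map $S$ is a *weak solution* if there is a set $B\ni r$ of points such that:

- **(W1)** if some type in $S(y)$ satisfies $m$, then the condition of Definition 3.1 for $y$ and $m$ holds with "possible" in place of "true";
- **(W2)** if every type in $S(y)$ satisfies the box $m$, and no entry of $\bar z\in R_m(y)$ other than the $i$-th is possible, then every type in $S(z_i)$ satisfies $\alpha_{m,i}$;
- **(W3)** for $y\in B$, the set $S(y)$ is a singleton $\{c_0(y)\}$, and each diamond satisfied by $c_0(y)$ has a tuple at $y$ whose entries are possible and lie in $B$. Moreover, $c_0(r)\models\theta$.

The next proposition is the main step.

**Proposition 3.7.** *If some pointed Kripke frame has a weak solution but no solution, then $\theta$ has a relay.*

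*Proof.* Let $S$, $B$ and $c_0$ be as in Definition 3.6.

*Step 1: a finite network.* Consider a point $y$ and a diamond $m$. If some type in $S(y)$ satisfies $m$, replace $R_m(y)$ by **two copies** of one of its tuples of possible entries, chosen inside $B$ when $y\in B$. Otherwise make $R_m(y)$ empty. The resulting network has no solution, since any solution would solve the original frame.

The condition for a diamond at a point, like the condition for a single box tuple, now involves finitely many points. By compactness, finitely many conditions are contradictory. Let $Y$ consist of $r$ and the points involved in them. Restrict the network to $Y$, cutting the diamond entries outside $Y$ and keeping only the box tuples inside $Y$. This gives a finite network $O$ without a solution.

By (W3), $O$ is a network over the hub $H=B\cap Y$. We regard $c_0$ as a colouring of $H$. It fits the network with no cells.

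*Step 2: a colouring.* For a finite network $N$ over $H$, let $\mathrm{Fit}(N)$ be the set of colourings which fit $N$. These sets form a finite family closed under intersection. Inside the least member containing $c_0$, choose a minimal nonempty member $\mathrm{Fit}(Q)$, and fix $c\in\mathrm{Fit}(Q)$. Then, for every finite $N$ over $H$:

- (a) if $c_0$ fits $N$, then $c$ fits $N$;
- (b) if $c$ does not fit $N$, then the sum of $Q$ and $N$ has no solution.

Call an entry of $O$ a *wire* if it is a point outside $H$. Cut wires for as long as this can be done without making $c$ fit. We may thus assume that $c$ does not fit $O$, but fits the network $O_e$ obtained by cutting any one wire $e$. Some wire remains. Otherwise, by (W1), any choice of types from the sets $S(y)$ would show that $c_0$ fits $O$, contrary to (a).

*Step 3: conflicts.* A wire has a *source end*, at the cell containing it, and a *target end*, at the point which it names. Write $\bar x$ for the end opposite to $x$. Under an assignment, a target end is *active* if the type of its point satisfies the label of the wire, and a source end is *active* if the entry is false.

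A set $K$ of ends at a cell $v$ is *feasible* if $v$ can be given a type such that:

- the type satisfies the labels of the target ends in $K$;
- $v$ is correct when its wires with source end in $K$ count as false, its other wires count as true, and its entries in $H$ are evaluated by $c$.

If $v$ is a box tuple of a point $y\in H$, the type is required to be $c(y)$. Subsets of feasible sets are feasible. A *conflict* is a minimal infeasible set.

We claim that every end belongs to a conflict. Let $x$ be an end of $e$ at $v$, and let $s$ be a solution of $O_e$ extending $c$. Let $K$ consist of the active ends at $v$ of wires other than $e$. Then $K$ is feasible.

Suppose that $K\cup\{x\}$ is feasible, and give $v$ a type witnessing this. Every true wire other than $e$ remains true. If $x$ is the target end, then $e$ is now true. If $x$ is the source end, then $v$ is correct whatever the value of $e$. In both cases we obtain a solution of $O$ extending $c$, which is impossible. So $K\cup\{x\}$ includes a conflict, and this conflict must contain $x$.

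Fix a conflict $K(x)\ni x$ for each end $x$. Define a directed graph on the ends by putting $x\to\bar u$ for every $u\in K(x)\setminus\{x\}$.

We shall build networks from copies of cells of $O$, which keep their entries in $H$. To *join* opposite ends at two copies is to let the entry at the source copy name the target copy. Exactly one of two joined ends is active. In any solution extending $c$:

- (c) no conflict at a copy of a cell consists entirely of active ends;
- (d) in a copy of $O_e$, both ends of $e$ are inactive, even if they are joined to other cells.

Here (c) follows from monotonicity. If (d) failed, the types on the copy would give a solution of $O$.

*Step 4: the graph has a cycle.* Suppose not. Define finite networks $U(x)$ by recursion. Take a copy of the cell $v$ of $x$. Join each $u\in K(x)\setminus\{x\}$ to the end $\bar u$ of a fresh copy of $U(\bar u)$. Cut the other wires of $v$, and keep $x$ available for joining.

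By (c) and induction, the end $x$ of $U(x)$ is inactive in every solution extending $c$, however it is joined. Hence $c$ does not fit the network obtained by joining $U(x)$ and $U(\bar x)$. We show that $c_0$ does fit it, which contradicts (a). It suffices to prove the following.

> Let $x$ be an end of a wire with target $z$ and label $\alpha$, and let $t\in S(z)$. If $x$ is the target end, then $c_0$ extends to a solution of $U(x)$ giving type $t$ to the initial copy of $z$. If $x$ is the source end, then $c_0$ extends to a solution of $U(x)$ when the entry at $x$ is given the value of $\alpha$ under $t$.

We argue by induction. Choose a type $t_v\in S(v)$ for the cell $v$ of $x$, taking $t_v=t$ if $x$ is a target end. If $v$ is a box tuple of $y\in H$, read $S(v)$ as $S(y)$.

For a target end $u\in K(x)\setminus\{x\}$, apply the induction hypothesis to $U(\bar u)$ with $t_v$. For a source end $u$, apply it with a type satisfying the label of the wire if the entry is possible, and with any available type otherwise. Every entry of $v$ which was possible in the original frame is now true, except perhaps the one at $x$. So $v$ is correct by (W1), unless $x$ is a source end whose entry is possible but false.

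In that case, if the entry belongs to a diamond, the other copy of its tuple has only true entries. If it belongs to a box $m$, we use (W2) and the fact that $t\not\models\alpha$. Either another entry of the tuple is possible, hence true, or some type in $S(v)$ falsifies $m$, and we take that type as $t_v$ at the outset. This completes the induction.

*Step 5: the relay.* Let $x_0\to x_1\to\dots\to x_l=x_0$ be a cycle, with $l\ge1$. Put $x_i'=\bar x_{i+1}$, so that $x_i$ and $x_i'$ are distinct members of $K(x_i)$. Build $C$ from copies $v_i$ of the cells of the $x_i$, for $i<l$, as follows.

- For $i<l-1$, join $x_i'$ at $v_i$ to $x_{i+1}$ at $v_{i+1}$.
- Join each end in $K(x_i)\setminus\{x_i,x_i'\}$, belonging to a wire $e$, to the opposite end in a fresh copy of $O_e$.
- Cut the remaining wires of the $v_i$.

The ends $x_0$ at $v_0$ and $x_{l-1}'$ at $v_{l-1}$ are opposite ends of one wire $e_0$. The source end gives the plug of $C$, and the target end gives its socket. Let $D$ be the sum of $Q$ and $O_{e_0}$, with the cut entry $e_0$ as plug. Let $E$ be $O_{e_0}$, with the target of $e_0$ as socket.

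To verify (R1), consider a solution of a finite chain extending $c$. The copies of the $v_i$ form a path. By (d), all ends joined to copies of the networks $O_e$ are active. These include the two outer ends of the path. Start from the outer end $x_0$. Whenever $x_i$ is active, $x_i'$ is inactive by (c), so the next end $x_{i+1}$ is active. Hence the other outer end is inactive, a contradiction. So $c$ fits no finite chain. Since every chain has $Q$ as a summand, (b) gives (R1).

For (R2), note that $c$ fits $D$, $E$ and all the $O_e$. Give each $v_i$ a type witnessing that $K(x_i)\setminus\{x_i'\}$ is feasible, and solve the copies of the $O_e$ in $C$. Each join made in $C$ has one of its ends in one of these feasible sets. If this is the target end, the entry is true. If it is the source end, the value of the entry is immaterial. So we have a solution of $C$.

The sets $K(x_i)\setminus\{x_i\}$ give a second solution in the same way. In one of the two solutions the socket satisfies the label of $e_0$, and in the other the plug may be counted as false. ∎

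### 3.3 Generating inductive axioms

We now express finite approximations to weak solutions by inductive formulas. The variable $q^j_t$ says that the type $t$ has been excluded by round $j$.

**Definition 3.8.** For $j\in\mathbb N$ and any formula $\alpha$ evaluated by types, let
$$P^j(\alpha)=\bigvee_{t\models\alpha}\neg q^j_t,\qquad N^j(\alpha)=\bigwedge_{t\not\models\alpha}q^j_t .$$
Write $m[\beta_1,\dots,\beta_n]$ for $m$ with its arguments replaced by the $\beta_i$. Let $\mathrm{Step}_j$ be the conjunction of the following formulas:

1. $\neg q^j_t\vee q^{j+1}_t$, for all types $t$;
2. $m[P^j(\alpha_{m,1}),\dots,P^j(\alpha_{m,n})]\vee q^{j+1}_t$, for all $m$ and all $t\models m$;
3. $P^j(\neg m)\vee m[P^j(\alpha_{m,1}),\dots,N^{j+1}(\alpha_{m,i}),\dots,P^j(\alpha_{m,n})]$, for all boxes $m$ and all coordinates $i$.

Writing $B^j(\alpha)$ for $\bigvee_{t\models\alpha}B^j_t$, define
$$B^0_t=\bigwedge_{t'\ne t}q^0_{t'},\qquad B^{j+1}_t=B^0_t\wedge\bigwedge_{m\text{ a diamond},\ t\models m}m[B^j(\alpha_{m,1}),\dots,B^j(\alpha_{m,n})].$$
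Let $\boxdot\chi$ be the conjunction of $\chi$ and all formulas $\Box_m(\bot,\dots,\chi,\dots,\bot)$, for every operator of $\theta$ and every coordinate. Finally, put
$$\theta_k=B^k(\theta)\wedge\boxdot^k\Big(\bigwedge_{j<k}\mathrm{Step}_j\wedge P^k(\top)\Big),\qquad \psi_k=\neg\theta_k .$$

Recall that a model is *modally saturated* if every tuple of sets of formulas which is finitely realized in some $R_m(y)$ is realized there. Canonical models and $\omega$-saturated models are modally saturated [4].

**Lemma 3.9.**

1. *Each $\psi_k$ is inductive, and $\theta_{k+1}$ implies $\theta_k$.*
2. *The formula $\varphi$ is logically equivalent to a substitution instance of each $\psi_k$.*
3. *If all $\theta_k$ hold at a point $r$ of a modally saturated model, then the subframe generated by $r$ under the operators of $\theta$ has a weak solution.*

*Proof.* 1. Let the positive literals be critical, and order the variables by their superscripts. The formula $B^k(\theta)$ contains no box. The other critical occurrences lie in some $\mathrm{Step}_j$, have superscript $j+1$, and are in the scope of no diamond. Any literal parting from one of them at a box or a disjunction is of the form $\neg q^j_t$. The second claim holds because $B^{k+1}_t$ implies $B^k_t$, and $\mathrm{Step}_k\wedge P^{k+1}(\top)$ implies $P^k(\top)$.

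2. Let $\chi_t$ be the formula saying that the actual type is $t$, and substitute $\neg\chi_t$ for every $q^j_t$. Then $P^j(\alpha)$ and $N^j(\alpha)$ become equivalent to $\alpha$, each $B^j_t$ becomes equivalent to $\chi_t$, and each $\mathrm{Step}_j$ becomes valid. So $\theta_k$ becomes equivalent to $\theta$.

3. All the formulas $\mathrm{Step}_j$ and $P^j(\top)$ hold throughout the generated subframe. At each point $y$, the sets $\{t:y\not\models q^j_t\}$ are therefore nonempty and decrease with $j$. Let $S(y)$ be their eventual value.

Condition (W1) follows from the second group of conjuncts, by saturation for diamonds, and by taking $j$ large enough for the given tuple for boxes. Condition (W2) follows from the third group, again for large $j$.

Let $B$ be the set of points $y$ for which there is a type $t$ with $y\models B^j_t$ for all $j$. For such $y$ and $t$ we have $S(y)=\{t\}$. As there are finitely many types, a point satisfying all the $B^j(\alpha)$ lies in $B$, and its type satisfies $\alpha$. Applying this to $r$, and to the witnesses of diamonds given by saturation, yields (W3). ∎

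**Theorem 3.10.** *Let $\varphi$ be a read-once formula.*

1. *$\varphi$ is locally canonical iff it is locally equivalent to an inductive formula.*
2. *$\varphi$ has a local first-order correspondent iff the pointed Kripke frames validating it are closed under ultraproducts, iff it is locally frame-equivalent to an inductive formula.*

*In both cases the inductive formula can be taken to be some $\psi_k$.*

*Proof.* By Theorem 2.4 and Łoś's theorem, we need only produce the inductive formulas, assuming local canonicity or closure under ultraproducts. Under either assumption, $\theta$ has no relay by Lemma 3.5. By Proposition 3.7, every pointed Kripke frame with a weak solution then has a solution. By Lemma 3.9(2), $\varphi$ is valid wherever some $\psi_k$ is.

1. Suppose that $\varphi$ is locally canonical and is locally equivalent to no $\psi_k$. Then each $\theta_k$ is satisfiable at a point of a general frame at which $\varphi$ is valid. By Lemma 3.9(1), the set consisting of all the $\theta_k$ and all substitution instances of $\varphi$ is finitely satisfiable. So it holds at a point $r$ of the canonical model of the minimal normal logic.

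In the canonical descriptive frame every admissible set is definable, so $\varphi$ is valid there at $r$. By local canonicity it is valid at $r$ in the underlying Kripke frame, hence in the subframe generated by $r$. But this subframe has a weak solution by Lemma 3.9(3), and therefore a solution. This is a contradiction.

2. Suppose that the pointed frames validating $\varphi$ are closed under ultraproducts, and that $\varphi$ is locally frame-equivalent to no $\psi_k$. For each $k$, choose a model of $\theta_k$ on such a pointed frame. A nonprincipal ultraproduct of these models is $\omega$-saturated and satisfies all the $\theta_k$ at its root, where $\varphi$ is valid. This gives the same contradiction. ∎

**Corollary 3.11.** *For a guarded read-once formula $\varphi$, the following are equivalent:*

1. *$\varphi$ is canonical;*
2. *the logic of $\varphi$ is determined by an elementary class of frames;*
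3. *the logic of $\varphi$ is axiomatized by an inductive formula.*

*Moreover, $\varphi$ has a first-order correspondent iff it has the same frames as an inductive formula.*

*Proof.* Use Lemma 2.5 and Theorems 2.4 and 3.10, together with Fine's theorem that the logic of an elementary class of frames is canonical [13, 15]. ∎

### 3.4 Examples

**Example 3.12.** Theorem 3.10 holds only up to equivalence. Let
$$\theta=\Diamond_1p\wedge\Box_2(\neg p\vee\Diamond_3q)\wedge\Box_4\Diamond_5\neg q .$$
Its negation is not inductive, since neither literal of $q$ can be critical. However, $\theta$ is satisfiable at the same points of general frames as
$$(\Diamond_1p\wedge\Box_2\neg p\wedge\Box_4\Diamond_5\top)\vee(\Diamond_1\Diamond_3q\wedge\Box_4\Diamond_5\neg q),$$
whose negation is inductive. In one direction, replace $p$ by $p\wedge\neg\Diamond_3q$. In the other, put $q=\bot$ or $p=\Diamond_3q$, according to the disjunct.

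**Example 3.13.** The read-once hypothesis cannot be dropped, even for a single operator. Consider
$$\Diamond_1\big((p\to\Box_2p)\wedge(\neg p\to\Box_2\neg p)\wedge(q\to\Box_2q)\wedge(\neg q\to\Box_2\neg q)\big).$$
This formula is valid at $r$ if some $y\in R_1(r)$ has $R_2(y)\subseteq\{y\}$, a condition of the kind studied in [2]. Suppose that there is no such $y$. We refute the formula by making each $y\in R_1(r)$ differ from one of its $R_2$-successors on $p$ or on $q$.

In a Kripke frame, choose a successor $h(y)\neq y$ of each such $y$. The graph of $h$ is 3-colourable [5], and $p,q$ can encode the colours.

In a descriptive frame, compactness gives a clopen partition $A_1,\dots,A_n$ such that each $y\in R_1(r)$ has a successor in another block. Define a clopen set $p$ by downward recursion on $i$:
$$p\cap A_i=A_i\cap\Diamond_2\Big(\bigcup_{j>i}A_j\setminus p\Big).$$
A point with a successor in a later block differs on $p$ from one such successor. Define $q$ symmetrically, using earlier blocks.

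So the formula is locally canonical and has a local first-order correspondent. Now take $\mathbb Z$, with $R_1$ universal and $R_2$ the successor relation. The formula holds under all valuations in the finite and cofinite sets, but not under all valuations. No inductive formula behaves in this way. If one is refuted, it is refuted by a minimal valuation [17], which is built from singletons by Boolean operations, the operators and their converses.

## 4 Generic LE-axioms

We now turn to arbitrary LE-signatures. Definition 2.1 uses nothing about a lattice node except that it is a left or a right adjoint. The next definition retains only this information.

**Definition 4.1.** An LE-inequality is *generic* if:

1. no connective of $\mathcal F\cup\mathcal G$ occurs in it twice, and $\top,\bot$ do not occur;
2. the children of $+\vee$ and $-\wedge$ are unary SLR nodes, and the children of $+\wedge$ and $-\vee$ are unary SRA nodes;
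3. neither side is a variable.

The *generic form* of an inequality is obtained in two steps. First replace each occurrence of a connective of $\mathcal F\cup\mathcal G$ by a fresh connective of the same kind, and each occurrence of $\top$ or $\bot$ by a fresh constant. Then insert fresh monotone unary connectives as required by item 2, and as an SLR node above any side which is a variable.

An inequality is inductive iff its generic form is.

Suppose that a $\Delta$-adjoint is reached from the root through Skeleton nodes only. By distribution, the inequality is equivalent to the pair obtained by replacing that node with one or the other child. Repeating this for as long as possible gives the *definite parts* of the inequality. The definite parts of a generic inequality are generic.

**Definition 4.2.** Let $A$ be a possibly empty set of literals containing no complementary pair. A node is *$A$-true* if it is a leaf in $A$, a node $+g$ or $-f$ with an $A$-true child, or a node $+\wedge$ or $-\vee$ with two $A$-true children. A leaf *survives* if no node on its branch is $A$-true.

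The set $A$ is *idle* if no variable of $A$ has a surviving leaf. The *$A$-reduct* is then obtained by replacing each maximal $A$-true subterm with $\top$ if it is positive, and with $\bot$ if it is negative.

**Lemma 4.3.** *An inequality is equivalent to each of its reducts.*

*Proof.* The replacements increase the left side and decrease the right side, so the reduct implies the inequality. Conversely, substitute $\top$ for $p$ if $+p\in A$, and $\bot$ for $p$ if $-p\in A$. By normality, each $A$-true subterm becomes equal to the constant replacing it. As $A$ is idle, nothing else changes. ∎

The powerset of a Kripke frame is a complete LE, if we read each $f$ as a diamond and each $g$ as a box, negating the arguments in antitone coordinates. Likewise, the clopens of a descriptive frame form an LE, whose canonical extension is the powerset LE.

Under this reading, a generic inequality $s\le t$ is a guarded read-once formula. The negation normal form $\theta$ of $s\wedge\neg t$ is the conjunction of its two signed trees. The nodes $+f,-g$ become diamonds and $+g,-f$ become boxes. The nodes $+\vee,-\wedge$ become disjunctions of two diamonds, and $+\wedge,-\vee$ become conjunctions of two boxes. Every subformula of $\theta$ is satisfiable.

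**Proposition 4.4.** *If a definite part of a generic inequality has no inductive reduct, then its formula $\theta$ has a relay.*

*Proof.* The two conjuncts of $\theta$ are built by diamonds, which we call *outer*, from *blocks*. Each block is a literal, a box, or a conjunction of two boxes. Write $\bar\ell$ for the complement of a literal $\ell$.

*Step 1: clauses.* Define the *clauses* of each subformula of a block, as finite sequences of literals.

- A literal is its own only clause.
- The clauses of a conjunction or disjunction are those of its two children.
- A clause of a box is a concatenation of one clause of each argument.
- A clause of a diamond is a concatenation of finitely many, possibly zero, clauses of its arguments.

Let $\Gamma$ be the set of clauses of the blocks. An *instance* of $(\ell_1,\dots,\ell_n)\in\Gamma$ is a propositional disjunction $\ell_1^{i_1}\vee\dots\vee\ell_n^{i_n}$, over copies $p^0,p^1,\dots$ of the variables. A literal $\ell$ is *forced* if some finite satisfiable set of instances entails some $\ell^i$. Let $V$ be the set of variables both of whose literals are forced.

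*Step 2: an idle set.* Take the clauses in $\Gamma$ which contain a variable outside $V$, and delete their literals over $V$. We claim that the resulting set of nonempty clauses is satisfiable.

Otherwise, let $\Delta$ be a minimal unsatisfiable subset, and let $p$ occur in it. By minimality, both literals of $p$ occur in $\Delta$. If $\ell$ occurs in $\delta\in\Delta$, then $\Delta\setminus\{\delta\}$ is satisfiable and entails $\bar\ell$. Give its variables the index $0$. Restore each deleted literal, using a copy which is made false by a fresh copy of a set forcing its complement. This shows that $\bar\ell$ is forced. Hence $p\in V$, a contradiction.

Let $A$ be the set of literals made true by a satisfying assignment to the variables outside $V$. Then every clause in $\Gamma$ which avoids $A$ contains only variables of $V$.

By induction, a subformula of a block which is not $A$-true has a clause avoiding $A$. If a box is not $A$-true, then none of its arguments is. So we can build clauses along surviving branches, filling the other arguments of boxes with clauses avoiding $A$. This gives a clause in $\Gamma$ which avoids $A$ and contains, as desired:

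- (i) any given surviving leaf;
- (ii) any two surviving leaves whose branches part at a box;
- (iii) two copies of any surviving leaf in the scope of a diamond inside its block.

By (i), all surviving variables are in $V$, so $A$ is idle.

*Step 3: a cycle.* Define a directed graph on the literals over $V$. Put $\bar\ell\to\ell'$ whenever $\ell$ and $\ell'$ occupy two different positions of a clause in $\Gamma$ avoiding $A$.

Suppose that the graph is acyclic, and extend it to a strict linear order $\prec$. Declare the earlier literal of each variable critical, and order the variables by their critical literals. If $\ell$ is critical and shares such a clause with $\ell'$ in another position, then
$$\bar\ell'\prec\ell\prec\bar\ell\prec\ell' .$$
So $\ell'$ is not critical and has a smaller variable. By (ii), the $A$-reduct satisfies condition 2 of Definition 2.1.

By (iii), no surviving critical leaf is in the scope of a diamond inside its block. As the children of disjunctions are diamonds, condition 1 holds too. The reduct is thus inductive, contrary to the hypothesis. Hence there is a cycle $\ell_0\to\ell_1\to\dots\to\ell_n=\ell_0$.

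*Step 4: realizing instances.* Let the hub $H$ consist of the root and one point for each argument of an outer diamond. Give each outer diamond the single tuple of the points of its arguments. In every solution over $H$, each block holds at its point. Fix a colouring $c$ which makes $\theta$ true at the root and each of these arguments true at its point, and makes no other modal subformula true than the outermost ones needed for this.

Represent each $p^i$ by a point with no tuples. We realize an instance of a clause of a non-literal block by following the definition of the clause, starting at the point of the block.

- At a conjunction or disjunction, follow the chosen child and add no tuple for the other.
- At a box, add one tuple.
- At a diamond, add one tuple for each of the concatenated clauses, with $*$ in the coordinates other than the one supplying that clause.

An entry corresponding to a literal of the instance is the point representing its variable. Each other entry which is not $*$ is a fresh point, at which the construction continues.

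A box without tuples is true and a diamond without tuples is false. Hence, by induction, the added cells can be made correct under a colouring satisfying the block iff some literal of the instance is true.

An instance of a literal block is realized by identifying its point with the hub point of that block, using one fixed block for each literal. In a satisfiable set of instances, this identifies only copies which have the same value in all models. So, for every literal $\ell$ over $V$, there is a finite network over $H$ which $c$ fits, with a point at which $\ell$ is false in every solution.

Each edge $\ell_i\to\ell_{i+1}$ comes from a clause of a non-literal block. Placing its other literals at such points, in fresh copies of these networks, we obtain cells which impose exactly the condition $\bar\ell_i(y)\vee\ell_{i+1}(y')$ on given points $y,y'$.

Let $C$ impose $\bar\ell_i(y_i)\vee\ell_{i+1}(y_{i+1})$ for all $i<n$, where $y_0,\dots,y_{n-1}$ are fresh, $y_0$ is the socket, and the plug stands in place of $y_n$. Let $D$ impose the last condition with $\bar\ell_{n-1}$ made false, so that its plug must be true. Let $E$ impose the first condition with $\ell_1$ made false, so that its socket must falsify $\ell_0$.

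In a finite chain the truth of $\ell_0$ propagates from $D$ to $E$, which gives (R1). For (R2), use $c$ and make the $\ell_i(y_i)$ all true, or all false. ∎

*Linear* inception rules are defined in Appendix A. They include the rules generated in [11].

**Theorem 4.5.** *For a generic LE-inequality, the following are equivalent:*

1. *it is canonical;*
2. *it has a first-order correspondent on Kripke frames;*
3. *it holds in the same complete LEs as some set of linear inception rules;*
4. *it is equivalent to a finite set of inductive inequalities;*
5. *each of its definite parts has an inductive reduct.*

*In particular, these properties are decidable.*

*Proof.* Item 5 implies 4 by Lemma 4.3. Item 4 implies 1 and 2 by Theorem 2.2, and 3 by [11, Section 3.2].

Suppose that 5 fails for some definite part. By Proposition 4.4 and Lemmas 3.5 and 2.5, this part is not canonical on descriptive frames, and its Kripke frames are not closed under ultraproducts. Expand the frames witnessing this by empty relations for the remaining connectives. Each discarded child of a $\Delta$-adjoint is a diamond, and so becomes false. On these frames the whole inequality therefore agrees with the chosen part. So 1 and 2 fail, and 3 fails by Lemma A.2.

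Finally, item 5 involves only finitely many choices. ∎

**Example 4.6.** Let $\to$ be a connective in $\mathcal G$, antitone in its first coordinate, and let $e$ be a constant. The inequality $p\to p\le e$ is not inductive. The set $\{+p\}$ is idle, and its reduct $\top\le e$ is inductive. By contrast, the generic Löb axiom $\Box_1(\Box_2p\to p)\le\Box_3p$ is not inductive, and neither $\{+p\}$ nor $\{-p\}$ is idle. It therefore has none of the properties in Theorem 4.5.

We can now draw the conclusion for arbitrary axioms. To *rename apart* a classical formula is to replace each occurrence of a modal operator by a fresh operator of the same arity.

**Corollary 4.7** (Maximality of the inductive class).

1. *Let $\mathcal C$ be a class of LE-inequalities closed under taking generic forms. Suppose that all its members are canonical, or that all have first-order correspondents, or that all are expressible by linear inception rules. Then every member of $\mathcal C$ is equivalent to a finite set of inductive inequalities.*
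2. *Let $\mathcal C$ be a class of classical modal formulas closed under renaming apart. If all its members are locally canonical (resp. have local first-order correspondents), then each is locally equivalent (resp. locally frame-equivalent) to an inductive formula.*

*Proof.* For 1, apply Theorem 4.5 to the generic form of a member, taking the inductive reducts of item 5. Then interpret the inserted unary connectives as the identity, and every other fresh symbol as the one it replaced. This preserves the equivalence and Definition 2.1. For 2, argue in the same way with Theorem 3.10. ∎

## 5 Conclusion

In this paper, the sufficient conditions of Sahlqvist theory are shown to be necessary, up to equivalence, for axioms which do not exploit coincidences between their modal connectives. The inductive classes satisfy the closure conditions of Corollary 4.7, so they are the largest classes with these closure properties for which Sahlqvist's theorem holds. In the same sense, the translation of [11] already covers every axiom which linear inception rules can capture on grounds of shape alone. An extension of either theory to new logics must use further information, such as the repetition of $\Box_2$ in Example 3.13.

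Three questions remain. The first is whether a read-once classical formula with a local first-order correspondent must be locally canonical; Theorem 3.10 gives the opposite implication. The second is whether local canonicity is decidable for all read-once formulas. The third is whether Theorem 4.5 has an analogue for read-once LE-inequalities whose lattice connectives are not subject to Definition 4.1(2).

## A Linear inception rules

In a complete LE, structural connectives are interpreted by the operations and their residuals, and sequents by inequalities. Each structure variable has precedent or succedent sort. For the values of a variable, let $\sqsubseteq$ mean $\le$ in the first case and $\ge$ in the second. By residuation, a true sequent remains true when the values of its variables are $\sqsubseteq$-decreased. If a variable occurs only once, the values which make the sequent true are also closed under $\sqsubseteq$-suprema.

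**Definition A.1.** Inception rules $R$ and their premises $G$ [11, Definition 3.1] are read as conditions of the forms
$$R:\ \forall\bar X\,(G_1\ \&\cdots\&\ G_n\Rightarrow s),\qquad G:\ \forall\bar Z\,(R_1\ \&\cdots\&\ R_k\Rightarrow s'),$$
where $s,s'$ are structural sequents and $n,k\ge0$. The variables $\bar X$ are *instantiable*, and the variables $\bar Z$ are *parameters*.

A rule is *linear* if the following holds for it and for every rule nested in it: each of its variables $\bar X$ occurs exactly once in its conclusion $s$, and in the conclusion of no rule nested more deeply.

The rules generated from inductive inequalities are linear [11, Section 3.2 and Lemma 4.8]. The next proof extends the density argument of [14, 7].

**Lemma A.2.** *The Kripke frames whose powerset LEs satisfy a given linear inception rule are closed under ultraproducts.*

*Proof.* Take an ultraproduct of such frames, and let $\mathbb C$ be its powerset LE. Let $\mathbb A$ be the corresponding ultraproduct of powerset LEs. By Łoś's theorem, $\mathbb A$ satisfies the rule and is a subalgebra of $\mathbb C$, also with respect to the residuals. It contains all singletons and their complements, so it is join-dense and meet-dense in $\mathbb C$.

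Let $u$ and $v$ be assignments in $\mathbb A$ and $\mathbb C$ which agree on parameters and satisfy $u\sqsubseteq v$ on instantiable variables. We show by simultaneous induction that
$$\mathbb A,u\models R\ \text{ implies }\ \mathbb C,v\models R,\qquad \mathbb C,v\models G\ \text{ implies }\ \mathbb A,u\models G.$$

For $G$, choose values for $\bar Z$ in $\mathbb A$ which satisfy the $R_i$ under $u$. By induction they satisfy the $R_i$ in $\mathbb C$ under $v$. So $s'$ holds under $v$, and hence under $u$.

For $R$, choose values $\bar c$ for $\bar X$ in $\mathbb C$ which satisfy the $G_i$ under $v$. By induction, every $\bar a\sqsubseteq\bar c$ in $\mathbb A$ satisfies the $G_i$ under $u$, and so satisfies $s$. The only instantiable variables in $s$ are the $\bar X$, each occurring once. By density, $\bar c$ satisfies $s$. ∎
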